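\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage{yhmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gldim}{gl.dim.}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
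\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\h}[1]{\widehat{#1}}
\newcommand{\w}[1]{\wideparen{#1}}
\newcommand{\hot}{\widehat{\otimes}}

\begin{document}
\title[Auslander regularity of affinoid completions]{Auslander regularity of all affinoid completions of rings of differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $D$ be the ring of differential operators on a smooth affinoid variety of dimension $d$ in characteristic zero. We prove that every non-zero Banach completion of $D$ whose reduction is finite over a finitely generated central subalgebra is Auslander regular of global dimension exactly $d$. In mixed characteristic this applies to the completed enveloping algebra of every Lie lattice, projective or not, on every affine formal model. It also applies to completions defined by operators of higher order and to microlocalisations.
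\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper makes one point: a ring of differential operators has no singular affinoid completions. We begin by saying what these words mean.

Fix a complete, non-trivially valued nonarchimedean field $K$ of characteristic zero. Write $R$ for its valuation ring, $\fm$ for the maximal ideal and $k$ for the residue field, and choose $0\neq\pi\in\fm$. Let $X=\Sp A$ be a non-empty smooth affinoid $K$-variety of pure dimension $d$. Put $L=\Der_K(A)$, and let $D=U_A(L)$ be the ring of differential operators of finite order.

The best known completions of $D$ are those of Ardakov--Wadsley \cite{DcapOne}. They depend on an admissible affine formal model $\cA\subseteq A$ and on a \emph{Lie lattice} $\cL$, that is, a finitely generated $\cA$-submodule of $L$ with $\cL\otimes_RK=L$, $[\cL,\cL]\subseteq\cL$ and $\cL(\cA)\subseteq\cA$. These data give Banach algebras
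\begin{equation*}
D_n=\h{U_{\cA}(\pi^n\cL)}\otimes_RK\qquad(n\geq0)
\end{equation*}
with inverse limit $\w{\cD}_X(X)$.

In mixed characteristic, Bode \cite[Theorem 1.1]{Bode} proved that after passing to a suitable affinoid covering, and for suitable choices of $\cA$ and $\cL$, the $D_n$ are Auslander regular of global dimension at most $2d+3$. Pe\~na V\'azquez \cite[Theorem D]{Pena} obtained the bound $2d$, without the Auslander condition, for free lattices with $\cL(\cA)\subseteq\pi\cA$ and $[\cL,\cL]\subseteq\pi^2\cL$. The Auslander--Gorenstein property for suitable lattices over discretely valued fields is in \cite{DcapThree}. For the polydisc with its standard lattice, the global dimension is $d$ by \cite{AW} if $K$ is discretely valued, and by \cite{Bodegl} for any $K$ of mixed characteristic if $n\geq1$.

We show that no covering is needed, that the global dimension is always $d$, and that the completion need not come from a Lie lattice at all.

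Say that a Banach $K$-algebra $U$ is \textbf{of affinoid type} if it has an open bounded $R$-subalgebra $\cU$ such that, for some $0\neq\varpi\in\fm$, the ring $\cU/\varpi\cU$ is a finite module over a finitely generated central $R$-subalgebra. The commutative algebras of this kind are the usual affinoid algebras, and the reduction may be arbitrarily singular. A finitely generated $U$-module $M$ has a dimension $\dim M$, that of the support of its reduction (see section 2), and a grade $j(M)=\inf\{j:\Ext^j_U(M,U)\neq0\}$.

Call a $K$-algebra homomorphism $\varphi:D\to U$ an \textbf{epimorphism} if it is continuous on $A$, and continuous homomorphisms from $U$ to Banach $K$-algebras are determined by their restriction to $\varphi(D)$. The second condition holds if $\varphi(D)$ is dense. It also holds if $U$ is topologically generated by $\varphi(D)$ and the inverses of some of its elements.

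\begin{thm}\label{main}
Let $U\neq0$ be a Banach $K$-algebra of affinoid type which admits an epimorphism $D\to U$. Then $U$ is Auslander regular, and
\begin{equation*}
\gldim U=d.
\end{equation*}
Every non-zero finitely generated $U$-module $M$ satisfies $j(M)+\dim M=2d$ and $\dim M\geq d$.
\end{thm}

A special case is the optimal form of Bode's theorem.

\begin{cor}\label{lattices}
Let $K$ have mixed characteristic. For every admissible affine formal model $\cA$ of $A$, every Lie lattice $\cL$ and every $n\geq0$, the algebra $D_n$ is Auslander regular of global dimension $d$. In residue characteristic zero the same holds for every $n\geq1$.
\end{cor}

Here $\cL$ need not be projective, and the tangent sheaf need not be free. One thinks of $D_n$ as quantizing a bundle of polydiscs in $T^*X$. Theorem \ref{main} also covers quantizations of regions of other shapes, such as neighbourhoods of characteristic varieties and regions which avoid the zero section; see section 6.

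It is asked in the introduction of \cite{Bode} whether the method of \cite{Pena}, which is to resolve the diagonal bimodule, can also give the Auslander condition. It can. Write $U^e=U\hot_KU^{\op}$. We call $U$ \textbf{Calabi--Yau of dimension $\nu$} if $U$ has a finite resolution by finitely generated projective $U^e$-modules, and $\Ext^j_{U^e}(U,U^e)$ is zero for $j\neq\nu$ and is isomorphic to the right $U^e$-module $U$ for $j=\nu$.

\begin{thm}\label{CY}
Let $U$ be of affinoid type and Calabi--Yau of dimension $\nu$. Then $U$ is Auslander regular. For every non-zero finitely generated $U$-module $M$ and every $j$,
\begin{equation*}
j(M)+\dim M=\nu,\qquad\dim\Ext^j_U(M,U)\leq\nu-j.
\end{equation*}
\end{thm}

The proof of Theorem \ref{main} has four steps, of which Theorem \ref{CY} is the first. Van den Bergh duality \cite{VdB2} turns $\Ext_U(M,U)$ into Hochschild homology, and modulo $\varpi$ this is computed by commutative duality, however singular the reduction is. The formula we use is modelled on the commutative one in \cite{AILN}; its analogue for algebras finite over their centre is discussed in \cite{Shaul}. Deducing the Auslander condition from dimension estimates for a duality is a strategy of Yekutieli--Zhang \cite{YZ}.

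The second step shows that $U$ is Calabi--Yau of dimension $2d$. For $\w{\cD}$ on spaces with \'etale coordinates, such a duality is proved in \cite{Pena}. Our $U$ has no Poincar\'e--Birkhoff--Witt basis, so we use Noetherianity instead: it forces the relevant homomorphism into $U^e$ to be flat.

The third step is Bernstein's inequality $\dim M\geq d$, which gives $\gldim U\leq d$. We adapt Joseph's counting argument for the Weyl algebra (see \cite[Chapter 8]{KL}), using quotients of a lattice in place of finite-dimensional subspaces. The fourth step finds a point of $X$ whose delta module survives over $U$, which gives the reverse inequality.

Neither hypothesis of Theorem \ref{main} can be omitted, as subsection 6.3 shows. We do not know whether every \emph{Noetherian} Banach completion of $D$ is Auslander regular.

\subsection*{Structure of the paper}
Section 2 collects finiteness properties of algebras of affinoid type. Section 3 proves Theorem \ref{CY}, and section 4 verifies its hypothesis for differential operators. Section 5 contains Bernstein's inequality and the proof of Theorem \ref{main}. Section 6 gives applications, among them Corollary \ref{lattices}. A specialisation argument, needed only for the lower bound on the global dimension, is in the appendix.

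\subsection*{Notational conventions}
Noetherian means left and right Noetherian. Modules are left modules unless we say otherwise, and we use the right-handed versions of our statements freely. A Noetherian ring $U$ is Auslander regular if it has finite global dimension and $j(N)\geq j$ for every submodule $N$ of $\Ext^j_U(M,U)$, where $M$ is any finitely generated left or right module.

We put $\cM_K=\cM\otimes_RK$, and write $\Hom^c_K$ for continuous linear maps and $\Omega_A$ for continuous differentials. Finitely generated modules over a Noetherian Banach algebra carry their canonical Banach topology, for which submodules are closed and module maps are continuous \cite[Proposition 2.1]{ST}. We will use that $n!$ divides $\pi^{cn}$ in $R$, for a constant $c$ independent of $n$.

\section{Banach algebras of affinoid type}
Let $0\neq\varpi\in\fm$, and put
\begin{equation*}
S=R/\varpi R,\qquad P=S[T]=S[T_1,\dots,T_m].
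\end{equation*}
To \textbf{adjust} $\varpi$ is to replace it by a divisor lying in $\fm$, and to reduce all $S$-modules accordingly. The next lemma makes up for the failure of $R$ to be Noetherian. Its first part is a simple case of results of Raynaud--Gruson \cite{RG}.

\begin{lem}\label{constant}
\leavevmode
\begin{enumerate}[(i)]
\item A finitely generated $P$-module which is flat over $S$ is finitely presented over $P$ and free over $S$.
\item Let $C$ be a bounded complex of finitely presented $P$-modules. After adjusting $\varpi$, we have $C\cong C_0\otimes_{k_0}S$ for a subfield $k_0\subseteq S$ and a complex $C_0$ of finitely generated $k_0[T]$-modules.
\end{enumerate}
\end{lem}
\begin{proof}
The maximal ideal of $S$ is nil. Localising finitely generated subrings at their nilradicals, we see that $S$ is a filtered union of Artinian local subrings $S_0$. The complex in (ii) is defined over some $S_0$. The maximal ideal of $S_0$ generates $\varpi'S$ for a divisor $\varpi'\in\fm$ of $\varpi$, and $S_0\to R/\varpi'R$ factors through the residue field $k_0$ of $S_0$. This proves (ii).

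Let $M$ be as in (i). As $k[T]$ is Noetherian, there is a surjection $M'\to M$ from a finitely presented module which becomes bijective over $k$. Write $M'=M_0\otimes_{S_0}S$. Lifts of a basis of $M_0\otimes_{S_0}k_0$ generate $M_0$ over $S_0$, and so generate $M'$ over $S$. Their images in $M$ are linearly independent over $k$ after reduction, hence linearly independent over $S$ by flatness \cite[Theorem 7.10]{Mat}. Thus $M'\cong M$, and this module is free over $S$.
\end{proof}

Let $\cU$ be a $\varpi$-adically complete $R$-algebra. Suppose that $B=\cU/\varpi\cU$ has central elements $t_1,\dots,t_m$ which make it a finite $P$-module through $T_i\mapsto t_i$. This condition survives adjusting $\varpi$. A \textbf{lattice} is a finitely generated $\cU$-module without $R$-torsion. The following may be compared with \cite[section 2]{Bodegl}.

\begin{prop}\label{noeth}
Every lattice is finitely presented over $\cU$, and is the $\varpi$-adic completion of a free $R$-module. The ring $U=\cU_K$ is a Noetherian Banach algebra of affinoid type.
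\end{prop}
\begin{proof}
Let $\cM=\cU^r/\cN$ be a lattice, so that $\cN\cap\varpi^i\cU^r=\varpi^i\cN$ for all $i$. By Lemma \ref{constant}.(i), the kernel $\cN/\varpi\cN$ of $B^r\to\cM/\varpi\cM$ is finitely generated. By successive approximation, lifts of its generators generate $\cN$. It follows that every series $\sum\varpi^iy_i$ with $y_i\in\cN$ has its sum in $\cN$. So $\cN$ is closed and $\cM$ is complete. Any lift of an $S$-basis of $\cM/\varpi\cM$ is now a topological basis of $\cM$.

In particular the quotient of $\cU$ by its $R$-torsion is complete, so $U$ is a Banach algebra of affinoid type. If $I$ is a one-sided ideal of $U$, the image of $\cU$ in $U/I$ is a lattice, so $I$ is finitely generated.
\end{proof}

From now on $U$ is of affinoid type, and $\cU\subseteq U$ and the $t_i$ are fixed. Every finitely generated $U$-module is spanned by a lattice, and every lattice has a resolution by free $\cU$-modules of finite rank. The algebras $U^{\op}$ and $U^e$ are again of affinoid type; for the latter we use $\cU^e=\cU\hot_R\cU^{\op}$. Likewise $U\hot_KK'$ is of affinoid type over any complete extension $K'$ of $K$.

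\begin{defn}
For a lattice $\cM$ and $M=\cM_K$, let $\Supp M\subseteq\operatorname{Spec}k[T]$ be the support of $\cM\otimes_Rk$. Its dimension is denoted by $\dim M$, with $\dim0=-\infty$.
\end{defn}

A \textbf{lift} of $f\in k[T]$ is an element $\tilde f\in\cU$ whose class in $B$ is $F(t)$, for some $F\in P$ reducing to $f$. We call $\tilde f$ topologically nilpotent on $M$ if $\tilde f^n\Gamma\subseteq\pi\Gamma$ for some $n$, where $\Gamma$ is an open bounded $\cU$-submodule of $M$. This does not depend on $\Gamma$.

\begin{lem}\label{support}
A polynomial $f$ vanishes on $\Supp M$ if and only if any given lift $\tilde f$ is topologically nilpotent on $M$. Hence $\Supp M$ is independent of the lattice, and is empty only if $M=0$. For a submodule $N\subseteq M$ we have $\Supp M=\Supp N\cup\Supp M/N$.
\end{lem}
\begin{proof}
If $f^n$ kills $\cM\otimes_Rk$, then $\tilde f^n$ sends a finite generating set of $\cM$ into $\varpi'\cM$, for some divisor $\varpi'\in\fm$ of $\varpi$. Since $\tilde f$ is central modulo $\varpi$, we get $\tilde f^n\cM\subseteq\varpi'\cM$. The converse is clear. For the last claim, $\cM\cap N$ and $\cM/(\cM\cap N)$ are lattices by Proposition \ref{noeth}, and their exact sequence stays exact over $k$.
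\end{proof}

\section{Auslander regularity and the Calabi--Yau case}
\subsection{Two computations with bimodules}
For finitely generated $U$-modules $M$ and $N$, we make $\Hom^c_K(M,N)$ a $U^e$-module by $((u\otimes v)\phi)(y)=u\phi(vy)$.

\begin{lem}\label{ext}
There are isomorphisms $\Ext^j_U(M,N)\cong\Ext^j_{U^e}(U,\Hom^c_K(M,N))$, natural in $M$ and $N$.
\end{lem}
\begin{proof}
Finitely generated $U$-modules have orthonormal bases by Proposition \ref{noeth}, so their short exact sequences split as sequences of Banach spaces. Both sides are therefore $\delta$-functors in $M$, and they agree for $j=0$. It remains to see that the right side vanishes for $M=U$ and $j>0$.

Let $Q_\bullet\to U$ be a resolution by free $U^e$-modules of finite rank. Evaluation at $1$ identifies $\Hom_{U^e}(Q_\bullet,\Hom^c_K(U,N))$ with the complex of continuous $U\otimes1$-linear maps $Q_\bullet\to N$. Each $Q_i$ is a completed direct sum of copies of $U$. By the open mapping theorem, $Q_\bullet\to U\to0$ is thus split exact as a complex of Banach $U$-modules. The vanishing follows.
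\end{proof}

The second computation takes place modulo $\varpi$. Write $B^e=B\otimes_SB^{\op}$. It acts on the right of $B$ by $b(u\otimes v)=vbu$. Recall that $B$ is flat over $S$.

\begin{lem}\label{HH}
Let $M$ be a $B$-module which is free over $S$ and has a finite resolution by finitely generated projective $P$-modules. There are isomorphisms of right $B$-modules
\begin{equation*}
\Tor^{B^e}_i(B,\Hom_S(M,B))\cong\Ext^{m-i}_P(M,P),
\end{equation*}
where on the left side $B$ acts by right multiplication on the values of maps $M\to B$.
\end{lem}
\begin{proof}
A module $W$ over $\Lambda=P\otimes_SB^e$ is a $B$-bimodule with an additional, commuting action of $P$. The group $\Hom_P(M,W)$ is then a $(B^e,B)$-bimodule, with
\begin{equation*}
((u\otimes v)\,\phi\,b)(y)=u\phi(vy)b.
\end{equation*}
Since $\Lambda$ is flat over $P$, injective $\Lambda$-modules are injective over $P$. So $\mathrm{R}\Hom_P(M,W)$ is a complex of such bimodules with bounded cohomology, and
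\begin{equation*}
\Phi(W)=B\otimes^{\mathbb L}_{B^e}\mathrm{R}\Hom_P(M,W)
\end{equation*}
sends short exact sequences to distinguished triangles of right $B$-modules.

Suppose that $T_i-t_i$ is invertible on $W$, where $t_i$ acts from the left. Then the central element $1\otimes t_i-t_i\otimes1$ of $B^e$ is invertible on each $\Ext^j_P(M,W)$. It also kills $B$, so $\Phi(W)=0$.

Consider the exact sequence of exact functors
\begin{equation}\label{laurent}
0\to V[T_i]\to V((T_i^{-1}))\to\Hom_S(S[T_i],V)\to0,
\end{equation}
where the last map is the residue pairing. On the middle term $T_i-t_i$ has the inverse $\sum_{n\geq0}t_i^nT_i^{-n-1}$. For $0\leq l\leq m$, form $W_l$ from $B$ by applying in turn the first functor for $i=1,\dots,l$ and the third functor for $i=l+1,\dots,m$. Then \eqref{laurent} gives exact sequences $0\to W_l\to W'_l\to W_{l-1}\to0$ with $\Phi(W'_l)=0$. Hence $\Phi(W_0)\cong\Phi(W_m)[m]$.

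Now $W_0=\Hom_S(P,B)$, so $\mathrm{R}\Hom_P(M,W_0)=\Hom_S(M,B)$. On the other hand $W_m=P\otimes_SB$. With $G^j=\Ext^j_P(M,P)$, the assumption on $M$ gives
\begin{equation*}
\Ext^j_P(M,W_m)=B\otimes_SG^j.
\end{equation*}
This $B^e$-module is induced from $G^j$ along the flat map $B^{\op}\to B^e$. Therefore $B\otimes^{\mathbb L}_{B^e}(B\otimes_SG^j)\cong G^j$ through $1\otimes(b\otimes g)\mapsto gb$, and this map respects the right $B$-actions. Thus $\mathrm{H}^j\Phi(W_m)\cong G^j$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{CY}}
Dualising a projective resolution of $U$ over $U^e$ gives Van den Bergh's isomorphism $\Ext^j_{U^e}(U,-)\cong\Tor^{U^e}_{\nu-j}(U,-)$. By Lemma \ref{ext}, $\gldim U\leq\nu$, and for $M$ finitely generated and $i\geq0$ we have an isomorphism of right $U$-modules
\begin{equation*}
G:=\Ext^{\nu-i}_U(M,U)\cong\Tor^{U^e}_i(U,\Hom^c_K(M,U)).
\end{equation*}
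We claim that
\begin{equation}\label{estimates}
\dim G\leq i,\qquad\text{and}\qquad G=0\ \text{ if }\ i>\dim M.
\end{equation}

Choose a lattice $\cM$ spanning $M$. By Lemma \ref{constant}, we may adjust $\varpi$ so that $\cM/\varpi\cM\cong M_0\otimes_{k_0}S$ as $P$-modules, with $M_0$ finitely generated over $k_0[T]$. Then $\dim M_0=\dim M$, and Lemma \ref{HH} applies to $\cM/\varpi\cM$.

The $R$-module $\cH=\Hom_R(\cM,\cU)$ is a product of copies of $\cU$. So it is complete and torsionfree, with
\begin{equation*}
\cH_K=\Hom^c_K(M,U),\qquad\cH/\varpi\cH=\Hom_S(\cM/\varpi\cM,B).
\end{equation*}
Let $\cQ_\bullet\to\cU$ be a resolution by free right $\cU^e$-modules of finite rank, and put $\cC_\bullet=\cQ_\bullet\otimes_{\cU^e}\cH$. This is a complex of complete torsionfree right $\cU$-modules with $\mathrm{H}_i(\cC)_K\cong G$. By Lemma \ref{HH},
\begin{equation*}
\mathrm{H}_i(\cC/\varpi\cC)\cong\Ext^{m-i}_{k_0[T]}(M_0,k_0[T])\otimes_{k_0}S.
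\end{equation*}
Let $\fa\subseteq k_0[T]$ be the annihilator of this module. Since $k_0[T]$ is a polynomial ring in $m$ variables over a field, the zero set of $\fa$ has dimension at most $i$, and is empty if $i>\dim M_0$. It therefore suffices to show that each $f\in\fa$ vanishes on $\Supp G$.

Let $\cZ\subseteq\cC_i$ be the module of cycles and $\Gamma$ its image in $G$. Choose $z_1,\dots,z_r\in\cZ$ whose classes generate $G$. The map
\begin{equation*}
(\cC_{i+1})_K\oplus U^r\to\cZ_K,\qquad(y,(u_l))\mapsto\mathrm{d}y+\sum z_lu_l,
\end{equation*}
is a continuous surjection of Banach spaces, hence open. So $\Gamma$ is bounded in $G$. It is also open, being a $\cU$-submodule which spans $G$.

Let $\tilde f\in\cU$ reduce to $f(t)\in B$. For $z\in\cZ$ we have $z\tilde f=\mathrm{d}y+\varpi z'$ with $y\in\cC_{i+1}$ and $z'\in\cC_i$. As $\cC$ is torsionfree, $z'$ is a cycle. Hence $\Gamma\tilde f\subseteq\varpi\Gamma$, and Lemma \ref{support} gives \eqref{estimates}.

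Exchanging the factors of $U^e$ shows that $U^{\op}$ is Calabi--Yau too, so \eqref{estimates} holds for right modules $M$ as well. In both cases it says that $\dim\Ext^j_U(M,U)\leq\nu-j$ and $j(M)\geq\nu-\dim M$. A submodule $N$ of $\Ext^j_U(M,U)$ thus has $\dim N\leq\nu-j$, and so $j(N)\geq j$. This is the Auslander condition.

Finally, the biduality spectral sequence gives $M$ a finite filtration by subquotients of the modules $\Ext^j_U(\Ext^j_U(M,U),U)$ with $j\geq j(M)$. Hence $\dim M\leq\nu-j(M)$. \qed

\section{Differential operators and the diagonal}
\subsection{Flatness}
We begin with a form of the commutator computation behind Kashiwara's equivalence.

\begin{lem}\label{koszul}
Let $N$ be a Noetherian module over a $\mathbb Q$-algebra with central elements $f_1,\dots,f_c$. Suppose there are additive endomorphisms $\nabla_i$ of $N$ with $[\nabla_i,f_j]=\delta_{ij}$. Then the Koszul complex of $f_1,\dots,f_c$ on $N$ has no higher homology.
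\end{lem}
\begin{proof}
The operator $\nabla_i$ acts on $N/(f_1,\dots,f_{i-1})N$ and preserves its $f_i$-power torsion $N'$. By Noetherianity there is a least $n\geq0$ with $f_i^nN'=0$. If $n>0$, then $nf_i^{n-1}=[\nabla_i,f_i^n]$ kills $N'$, a contradiction. So $f_i$ is injective on $N/(f_1,\dots,f_{i-1})N$ for each $i$.
\end{proof}

\begin{lem}\label{flatO}
Let $C$ be a smooth affinoid $K$-algebra and $\psi:C\to V$ a homomorphism to a Noetherian $K$-algebra. Suppose that for each $\delta\in\Der_K(C)$ there is $\xi\in V$ with $[\xi,\psi(c)]=\psi(\delta c)$ for all $c\in C$. Then $V$ is flat over $C$ on both sides.
\end{lem}
\begin{proof}
By symmetry we consider $V$ as a left module. Let $\fp$ be a prime of $C$ with residue field $\kappa(\fp)$, and let $f_1,\dots,f_h$ be a regular system of parameters of $C_\fp$. The quotient of $\Omega_C\otimes\kappa(\fp)$ by the $\mathrm{d}f_i$ is $\Omega_{C/\fp}\otimes\kappa(\fp)$. By Noether normalisation and separability, it has dimension at most $\dim C/\fp$. Since $\Omega_C$ has rank $h+\dim C/\fp$ at $\fp$, the $\mathrm{d}f_i$ are part of a basis of $(\Omega_C)_\fp$. So there are $\delta_i\in\Der_K(C)_\fp$ with $\delta_i(f_j)=\delta_{ij}$.

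The localisation $V_\fp=C_\fp\otimes_CV$ is a Noetherian module over $C_\fp\otimes_KV^{\op}$. Left multiplication by each $\xi$ extends to $V_\fp$ by the quotient rule. Suitable $C_\fp$-linear combinations $\nabla_i$ of these operators satisfy $[\nabla_i,f_j]=\delta_{ij}$. Lemma \ref{koszul} gives $\Tor^C_{>0}(\kappa(\fp),V)=0$.

If $V$ is not flat, choose $\fp$ maximal among the primes with $\Tor^C_{>0}(C/\fp,V)\neq0$. Each finitely generated submodule of $\kappa(\fp)/(C/\fp)$ is filtered by modules $C/\mathfrak q$ with $\mathfrak q\supsetneq\fp$ prime. So this quotient has no higher Tor with $V$ either, and the long exact sequence gives a contradiction.
\end{proof}

A \textbf{ring of twisted differential operators} over $C$ is a $K$-algebra $E$ with an exhaustive filtration $C=F_0E\subseteq F_1E\subseteq\cdots$ such that $\gr E=\operatorname{Sym}_C\gr_1E$, and such that $\xi\mapsto[\xi,-]$ identifies $\gr_1E$ with $\Der_K(C)$. The opposite ring is again of this kind. Such a ring is Noetherian of finite global dimension, since $\gr E$ is. A module with a good filtration has a filtered resolution by free modules of finite rank which stays exact after applying $\gr$; see \cite[section 7.6]{MR}.

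For endomorphisms of Weyl algebras, flatness is proved in \cite{LT}. We need the following statement.

\begin{prop}\label{flatD}
Let $E$ be a ring of twisted differential operators over a smooth affinoid algebra $C$. Any homomorphism from $E$ to a Noetherian $K$-algebra $V$ is flat on both sides.
\end{prop}
\begin{proof}
Again we treat $V$ as a left module. Choose $x_1,\dots,x_l\in C$ whose differentials generate $\Omega_C$, and let $s_1,\dots,s_l$ be central variables. The map $\delta\mapsto\sum\delta(x_i)s_i$ embeds $\Der_K(C)$ as a direct summand of $\bigoplus Cs_i$. It therefore induces a flat homomorphism $\iota:\gr E\to C[s]$.

The derivations $\ad x_i$ of $E$ commute and are locally nilpotent, so
\begin{equation*}
\tau=\exp\Big(-\sum s_i\ad x_i\Big):E\to E[s]
\end{equation*}
is a ring homomorphism. It fixes $C$ and sends $\xi\in F_1E$ to $\xi+\sum[\xi,x_i]s_i$. Hence for $Q\in F_nE$, the polynomial $\tau(Q)$ has degree at most $n$ in $s$, and its part of degree $n$ is the image under $\iota$ of the symbol of $Q$.

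Let $E$ act on $V[s]$ through $\tau$, and filter $V[s]$ by degree. The associated graded module is $C[s]\otimes_CV$, which is flat over $\gr E$ by Lemma \ref{flatO}. Computing Tor with filtered free resolutions, we conclude that $V[s]$ is flat over $E$. So the Koszul complex of $s_1,\dots,s_l$ on $V[s]$ is a flat resolution of the $E$-module $V$.

For a finitely generated right $E$-module $M$, the groups $\Tor^E_*(M,V)$ are thus the Koszul homology of $N=M\otimes_EV[s]$. This is a finitely generated right module over the Noetherian ring $V[s]$. Since $\partial\tau(Q)/\partial s_i=-[x_i,\tau(Q)]$, the operators $\nabla_i=\partial/\partial s_i+x_i$ on $V[s]$ are $E$-linear. They act on $N$ with $[\nabla_i,s_j]=\delta_{ij}$, and Lemma \ref{koszul} finishes the proof.
\end{proof}

\subsection{The Calabi--Yau property}
We now take
\begin{equation*}
C=A\hot_KA,\qquad E=C\otimes_{A\otimes A}(D\otimes_KD^{\op}).
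\end{equation*}
The multiplication in $E$ extends those of $C$ and $D\otimes D^{\op}$, with $[\partial\otimes1,c]=(\partial\hot1)(c)$ and $[1\otimes\partial,c]=-(1\hot\partial)(c)$ for $\partial\in L$. Indeed, $D^{\op}$ is the ring of differential operators on $\wedge^d\Omega_A$, and $E$ is the ring of differential operators on the line bundle $A\hot_K\wedge^d\Omega_A$. In particular it is a ring of twisted differential operators over $C$. Put
\begin{equation*}
\Sigma=\{Q\otimes1-1\otimes Q:Q\in A\cup L\}\subseteq E.
\end{equation*}
The next lemma is the familiar self-duality of the diagonal. We prove it by a filtered argument in the manner of \cite{VdB1}, as we have no global coordinates.

\begin{lem}\label{diagonal}
The right $E$-module $\Ext^j_E(E/E\Sigma,E)$ is zero for $j\neq2d$, and is isomorphic to $E/\Sigma E$ for $j=2d$.
\end{lem}
\begin{proof}
Let $I$ and $\fj$ be the kernels of the multiplication maps $C\to A$ and $\gr E\to\gr D$. The ideal $I$ is generated by the elements $a\otimes1-1\otimes a$, and $I/I^2=\Omega_A$. Multiplicative subsets of $C$ are Ore sets in $E$, so we may localise at a maximal ideal $z$ of $C$. If $z$ does not contain $I$, then $E\Sigma$, $\Sigma E$ and $\fj$ all become unit ideals.

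Otherwise we view $z$ as a point of $X$. Choose $x_1,\dots,x_d\in A$ whose differentials are a basis of $(\Omega_A)_z$, with dual derivations $\partial_i\in L_z$. The elements
\begin{equation*}
u_i=x_i\otimes1-1\otimes x_i,\qquad v_i=\partial_i\otimes1-1\otimes\partial_i
\end{equation*}
of $E_z$ commute with each other, and the $u_i$ generate $I_z$. For any one-sided ideal of $E_z$, the elements $Q\in D_z$ such that $Q\otimes1-1\otimes Q$ lies in it form a subalgebra. Hence $E_z\Sigma=E_z(u,v)$ and $\Sigma E_z=(u,v)E_z$. The symbols $\bar u_i,\bar v_i$ form a regular sequence generating $\fj_z$. So the Koszul complex of $(u,v)$ is a filtered free resolution of $E_z/E_z\Sigma$, whose associated graded complex resolves $\gr D_z$.

It follows that $\gr(E/E\Sigma)=\gr D$. By the fundamental local isomorphism \cite[Proposition III.7.2]{RD}, $\Ext^j_{\gr E}(\gr D,\gr E)$ vanishes for $j\neq2d$, and for $j=2d$ it is the $\gr D$-dual of $\wedge^{2d}(\fj/\fj^2)$. The spectral sequence of a filtered free resolution therefore degenerates. This proves the vanishing, and gives $\Theta=\Ext^{2d}_E(E/E\Sigma,E)$ a good filtration with
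\begin{equation*}
\gr\Theta=\Hom_{\gr D}(\wedge^{2d}(\fj/\fj^2),\gr D).
\end{equation*}
The filtration and this identification are independent of the resolution and commute with localisation.

The exact sequence
\begin{equation*}
0\to\gr D\otimes_A\Omega_A\to\fj/\fj^2\to\gr D\otimes_AL\to0
\end{equation*}
and the duality between $\Omega_A$ and $L$ give $\wedge^{2d}(\fj/\fj^2)$ a global basis element of degree $d$. In any coordinates as above it equals $\bar u_1\wedge\dots\wedge\bar u_d\wedge\bar v_1\wedge\dots\wedge\bar v_d$. So $F_{-d-1}\Theta=0$, and the dual basis element lifts to a unique $\theta\in F_{-d}\Theta$. The Koszul resolution identifies $\Theta_z$ with $E_z/(u,v)E_z$, and by uniqueness $\theta$ corresponds, up to sign, to the class of $1$. Thus $Q\mapsto\theta Q$ is surjective with kernel $\Sigma E$, since this is true at every $z$.
\end{proof}

\begin{prop}\label{DisCY}
If $U$ is of affinoid type and $\varphi:D\to U$ is an epimorphism, then $U$ is Calabi--Yau of dimension $2d$.
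\end{prop}
\begin{proof}
By continuity on $A$, the map $\varphi\otimes\varphi$ extends to a homomorphism $E\to U^e$. It is flat on both sides by Propositions \ref{noeth} and \ref{flatD}. So $H=U^e/U^e\Sigma$ has a finite resolution by finitely generated projective modules. By Lemma \ref{diagonal}, $\Ext^j_{U^e}(H,U^e)$ is zero for $j\neq2d$ and is $U^e/\Sigma U^e$ for $j=2d$.

Now $H$ is a Banach $U$-bimodule. Let $h$ be the class of $1$, and form the square-zero extension $U\oplus H$. The continuous homomorphisms $u\mapsto(u,0)$ and $u\mapsto(u,uh-hu)$ agree on $\varphi(D)$, hence on $U$. So $u\mapsto uh$ is $U^e$-linear, and it is inverse to the multiplication map $H\to U$. The same argument gives $U^e/\Sigma U^e\cong U$.
\end{proof}

\section{The global dimension}
\subsection{Small quotients of lattices}
\begin{lem}\label{small}
Let $U$ be of affinoid type, let $\cM\neq0$ be a lattice, and put $e=\dim\cM_K$. For each $n\geq1$ there is a quotient $\cU$-module $\cM_n$ of $\cM$ with $\pi^n\cM_n\neq0$ which is generated over $R$ by $O(n^e)$ elements.
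\end{lem}
\begin{proof}
Adjust $\varpi$ so that $\cM/\varpi\cM\cong M_0\otimes_{k_0}S$ as in Lemma \ref{constant}. Let $\fn=(f_1,\dots,f_l)$ be a maximal ideal of $k_0[T]$ in the support of $M_0$, and let $g_i\in\cU$ reduce to $f_i(t)$. Then $J=\varpi\cU+\sum g_i\cU$ is a two-sided ideal. The module $\cM/J^n\cM$ is killed by $\varpi^n$, and its reduction modulo $\varpi$ is $(M_0/\fn^nM_0)\otimes_{k_0}S$. So it is non-zero, and by Hilbert--Samuel theory it is generated by $O(n^e)$ elements over $R$.

We claim the following Artin--Rees property: there is $c\geq2$ with
\begin{equation}\label{AR}
J^n\cM\cap\varpi\cM\subseteq\varpi J^{n-c}\cM\qquad(n\geq c).
\end{equation}
Let $\cM[Y]_n$ be the homogeneous polynomials of degree $n$ in $Y_1,\dots,Y_l$ with coefficients in $\cM$. Define
\begin{equation*}
\rho_n:\cM[Y]_n\to J^n\cM,\qquad Y^\alpha y\mapsto g_1^{\alpha_1}\cdots g_l^{\alpha_l}y.
\end{equation*}
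Consider a product of elements of $\cU$ in which $n$ factors are among the $g_i$. Exchanging one of these with a neighbouring factor changes the product by an element of $\varpi J^{n-2}$. Hence $J^n\cM\subseteq\operatorname{im}\rho_n+\varpi J^{n-2}\cM$, and it suffices to check \eqref{AR} for elements $\rho_n(w)\in\varpi\cM$.

Modulo $\varpi$, the map $\rho_n$ is the base change to $S$ of $M_0[Y]_n\to M_0$, $Y^\alpha y\mapsto f^\alpha y$. The kernels of these maps form a graded $k_0[T,Y]$-submodule of $M_0[Y]$. Choose $c\geq2$ such that it is generated in degrees at most $c$. As $S$ is flat over $k_0$, we can then write
\begin{equation*}
w=\sum_{|\beta|=n-c}Y^\beta w_\beta+\varpi w',\qquad w_\beta\in\cM[Y]_c,\quad\rho_c(w_\beta)\in\varpi\cM.
\end{equation*}
Modulo $\varpi J^{n-2}\cM$, the element $\rho_n(w)$ equals $\sum g^\beta\rho_c(w_\beta)$, which lies in $\varpi J^{n-c}\cM$. This proves \eqref{AR}.

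If $\varpi^n\cM\subseteq J^{cn+1}\cM$, we may apply \eqref{AR} and cancel $\varpi$. After $n$ such steps we reach $\cM=J\cM$, which is false. So $\varpi^n$ does not kill $\cM/J^{cn+1}\cM$. Choose $b$ with $\varpi^b\in\pi R$, and take $\cM_n=\cM/J^{cbn+1}\cM$.
\end{proof}

\subsection{Bernstein's inequality}
We play Lemma \ref{small} against a quantitative form of the simplicity of rings of differential operators.

\begin{lem}\label{large}
Let $\cW\subseteq D$ be an $R$-subalgebra with $\cW_K=D$. There is an integer $c\geq1$, and for each $n\geq1$ a free $R$-module $\cV_n$ of rank $\binom{n+2d}{2d}$ with a linear map $v:\cV_n\to\cW$, such that
\begin{equation*}
\pi^{cn}\in\cW\,v(F)\,\cW\qquad\text{for all }F\in\cV_n\setminus\fm\cV_n.
\end{equation*}
\end{lem}
\begin{proof}
Put $\cB=\cW\cap A$. As $A$ is a finite product of domains, there are $x_1,\dots,x_d\in\cB$ and a non-zero-divisor $g\in\cB$ such that the $\mathrm{d}x_i$ are a basis of $\Omega_A[g^{-1}]$. Let $\partial_i\in L[g^{-1}]$ be the dual derivations. Replacing $g$ by a scalar multiple of a power, we may assume that $\theta_i=g\partial_i$ lies in $\cW\cap L$. We compute in $D[g^{-1}]\supseteq D$.

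\emph{Step 1: there is $c_1$ with $\pi^{c_1n}\in\cW g^n\cW$ for all $n\geq1$.} We use an identity of Ritt \cite{Ritt}. For $h\in\cB$ and $\delta\in\cW\cap L$, the elements $a_i=h^{n-i}\delta(h)^{2i}$ satisfy
\begin{equation*}
(n-i)a_{i+1}=\delta(h)\,[\delta,a_i]-2i\,\delta^2(h)\,a_i\qquad(0\leq i<n).
\end{equation*}
Hence $n!\,\delta(h)^{2n}\in\cW h^n\cW$.

Call $h\in\cB$ good if there is $b\geq1$ with $(\pi h)^{bn}\in\cW g^n\cW$ for all $n\geq1$. By the binomial theorem the good elements form an ideal of $\cB$. It contains $g$, and we have just seen that it is stable under $\cW\cap L$. Its $K$-span is thus an $L$-stable ideal of $A$ containing $g$. At each point of $X$ the function $g$ vanishes to finite order, so one of its iterated derivatives does not vanish there. The span is therefore all of $A$. So some power of $\pi$ is good, as claimed.

\emph{Step 2: if $w$ is a word of length $l$ in the $x_i$ and $\partial_i$, and $a,b\in\mathbb Z$ satisfy $a+b\geq2l$, then $g^awg^b\in\cW$.} Inserting powers of $g$ between the letters reduces this to the identities
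\begin{equation*}
g^ax_ig^{2-a}=g^2x_i,\qquad g^a\partial_ig^{2-a}=g\theta_i+(2-a)\theta_i(g).
\end{equation*}

\emph{Step 3.} Let $\cV_n$ be the module of polynomials over $R$ of degree at most $n$ in $y_1,\dots,y_{2d}$. For $F\in R[y]$, form $F^\sharp\in D[g^{-1}]$ by substituting $x_1,\dots,x_d,\partial_1,\dots,\partial_d$ for the variables, with the $x_i$ to the left. Put $v(F)=g^{2n}F^\sharp$ for $F\in\cV_n$. It lies in $\cW$ by Step 2. For $1\leq i\leq d$ we have
\begin{gather*}
(y_iF)^\sharp=x_iF^\sharp,\qquad(y_{d+i}F)^\sharp=F^\sharp\partial_i,\\
(\partial F/\partial y_i)^\sharp=[\partial_i,F^\sharp],\qquad(\partial F/\partial y_{d+i})^\sharp=[F^\sharp,x_i].
\end{gather*}
Suppose that the coefficient $\lambda$ of $y^\gamma$ in $F\in\cV_n$ is a unit. Taylor's formula gives
\begin{equation*}
n!\,\lambda=\sum_{|\mu|+|\gamma|\leq n}\frac{n!}{\mu!\,\gamma!}\,(-y)^\mu\Big(\frac{\partial}{\partial y}\Big)^{\mu+\gamma}F,
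\end{equation*}
and the numerical factors are integers. So $n!$ is an $R$-linear combination of elements $wF^\sharp w'$, where $w$ and $w'$ are words of length at most $2n$. By Step 2,
\begin{equation*}
g^{6n}\,wF^\sharp w'\,g^{4n}=(g^{6n}wg^{-2n})\,v(F)\,(w'g^{4n})\in\cW v(F)\cW.
\end{equation*}
Thus $n!\,g^{10n}\in\cW v(F)\cW$, and Step 1 completes the proof.
\end{proof}

\begin{prop}\label{bernstein}
Let $U$ be of affinoid type and let $\varphi:D\to U$ be any $K$-algebra homomorphism. Then $\dim M\geq d$ for every non-zero finitely generated left or right $U$-module $M$.
\end{prop}
\begin{proof}
Put $e=\dim M$, and apply Lemma \ref{large} to $\cW=\varphi^{-1}(\cU)$. Lemma \ref{small} gives a $\cW$-module $\cM_{cn}$ which is not killed by $\pi^{cn}$ and has $r=O(n^e)$ generators over $R$. Letting $v(F)$ act on these generators defines a linear map $\cV_n\to(\cM_{cn})^r$. It lifts to a map $\cV_n\to R^{r^2}$.

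If the lift had a non-zero kernel, then after scaling the kernel would contain some $F\notin\fm\cV_n$. Then $v(F)$ would annihilate $\cM_{cn}$, and so would $\pi^{cn}$. Hence the lift is injective, and
\begin{equation*}
\binom{n+2d}{2d}\leq r^2=O(n^{2e}).
\end{equation*}
This forces $e\geq d$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Proposition \ref{DisCY} and Theorem \ref{CY}, $U$ is Auslander regular and $j(M)+\dim M=2d$. Proposition \ref{bernstein} gives $\dim M\geq d$. For $j>d$, the module $\Ext^j_U(M,U)$ has dimension at most $2d-j<d$, so it is zero. The projective dimension of $M\neq0$ is finite, hence equal to the largest $j$ with $\Ext^j_U(M,U)\neq0$. Therefore $\gldim U\leq d$.

For the reverse inequality, choose an ideal $\fp\subseteq A$ which is maximal subject to
\begin{equation*}
N:=U\otimes_AA/\fp\neq0.
\end{equation*}
A prime filtration of $A/\fp$ shows that $\fp$ is prime. We claim that it is a maximal ideal.

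If not, there is a finite injection $K\langle z_1,\dots,z_r\rangle\to A/\fp$ with $r\geq1$. Multiplication by $z_1$ on $A/\fp$ induces $f\in\End_U(N)$. By the choice of $\fp$, the map $q(f)$ is surjective for every non-zero polynomial $q$ over $K$.

Let $K'$ be a complete extension of $K$, let $a\in K'$, and put $A'=A\hot_KK'$ and $U'=U\hot_KK'$. The domain $A/\fp$ embeds in a free $K\langle z\rangle$-module of finite rank. By the exactness of base change recalled in the appendix, $A'/\fp A'$ embeds in a free $K'\langle z\rangle$-module, so $z_1-a$ is injective on it. Since $\Der_{K'}(A')=A'\otimes_AL$, Lemma \ref{flatO} shows that $U'$ is flat over $A'$. Hence $f-a$ is injective on
\begin{equation*}
N\hot_KK'=U'\otimes_{A'}A'/\fp A'.
\end{equation*}
This contradicts Proposition \ref{specialise}, and proves the claim.

Since $\fp$ is maximal and $U$ is flat over $A$ on both sides,
\begin{equation*}
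\Ext^j_U(N,U)\cong\Ext^j_A(A/\fp,A)\otimes_AU
\end{equation*}
vanishes for $j\neq d$. As $N$ is non-zero and has finite projective dimension, that dimension is $d$. \qed

\section{Applications to completed rings of differential operators}
\subsection{Arbitrary Lie lattices}
\begin{proof}[Proof of Corollary \ref{lattices}]
We first show that the reduction of $U_{\cA}(\pi^n\cL)$ modulo some $\varpi$ is finite over a finitely generated central subalgebra. If $n\geq1$, the reduction modulo $\pi$ is commutative and finitely generated.

Let $n=0$ and $\operatorname{char}k=p>0$, and put $B=U_{\cA}(\cL)/p\,U_{\cA}(\cL)$. We use Jacobson's construction of central $p$-polynomials \cite{Jac}. Let $Z\subseteq B$ be the $R$-algebra generated by the $p$th powers of a finite set of generators of $\cA/p\cA$. It is central, and the image $B_1$ of $\cA\oplus\cL$ in $B$ is a finite $Z$-module which generates $B$ as a ring.

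Let $\partial_1,\dots,\partial_r$ generate $\cL$. The $Z$-linear endomorphism $\ad\partial_i$ of $B_1$ satisfies a monic polynomial $q$ over a finitely generated, hence Noetherian, subring $Z_0\subseteq Z$. In the finite $Z_0$-module $Z_0[Y]/(q)$ there is a relation $Y^{p^l}=\sum_{j<l}c_jY^{p^j}$. Since $(\ad\partial_i)^{p^j}=\ad(\partial_i^{p^j})$, the element
\begin{equation*}
z_i=\partial_i^{p^l}-\sum_{j<l}c_j\partial_i^{p^j}
\end{equation*}
commutes with $B_1$, and so is central. For the order filtration, $\gr B$ is a quotient of a polynomial ring over $\cA/p\cA$ in the symbols of the $\partial_i$. It follows that $B$ is finite over $Z[z_1,\dots,z_r]$.

In both cases $D_n$ is of affinoid type by Proposition \ref{noeth}, which allows $\cU$ to have $R$-torsion. It is non-zero because it acts on $A$. The map $D=U_{\cA}(\pi^n\cL)_K\to D_n$ is continuous on $A$ and has dense image. So Theorem \ref{main} applies.
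\end{proof}

In the terminology of \cite[subsection 5.4]{Bode}, every smooth affinoid with free tangent sheaf is thus D-regular, and every free Lie lattice is regular.

\subsection{Higher order generators and microlocalisation}
Fix $\cA$ and $\cL$, and let $Q_1,\dots,Q_r\in D$ be arbitrary operators of orders $m_1,\dots,m_r\geq1$. Let $\cW_n\subseteq D$ be the subring generated by $\cA$, $\pi^n\cL$ and the elements $\pi^{nm_i}Q_i$.

\begin{cor}
For all sufficiently large $n$, the algebra $(\h{\cW_n})_K$ is Auslander regular of global dimension $d$.
\end{cor}
\begin{proof}
Let $\cF_j\subseteq D$ be the $\cA$-span of the products of at most $j$ elements of $\cL$. Then $[\cF_i,\cF_j]\subseteq\cF_{i+j-1}$ and $\pi^{nj}\cF_j\subseteq\cW_n$. Choose $c\geq0$ with $\pi^cQ_i\in\cF_{m_i}$ for all $i$. For $n>2c$, the generators of $\cW_n$ preserve $\cA$ and commute modulo $\pi^{n-2c}\cW_n$. So $(\h{\cW_n})_K$ is non-zero and of affinoid type, and Theorem \ref{main} applies.
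\end{proof}

Informally, this algebra quantizes the part of the $n$th polydisc bundle on which the symbols of the $Q_i$ are small. On the two-dimensional polydisc, for example, $Q=\pi^{-1}\partial_1\partial_2$ gives the region $|\xi_1|,|\xi_2|\leq|\pi|^{-n}$, $|\xi_1\xi_2|\leq|\pi|^{1-2n}$, whose fibres are not polydiscs.

\begin{cor}
Let $U$ be as in Theorem \ref{main}, and let $f\in\cU$ be central modulo $\varpi$ and not nilpotent modulo $\varpi$. Then the microlocalisation
\begin{equation*}
U\langle f^{-1}\rangle=\Big(\varprojlim_j\,(\cU/\varpi^j\cU)[f^{-1}]\Big)_K
\end{equation*}
is Auslander regular of global dimension $d$.
\end{cor}
\begin{proof}
Since $\ad f$ is nilpotent on $\cU/\varpi^j\cU$, these Ore localisations exist, and they are flat over $R/\varpi^jR$. Their limit is complete and torsionfree, with reduction $B[f^{-1}]\neq0$. So $U\langle f^{-1}\rangle$ is non-zero and of affinoid type. It is topologically generated by $U$ and $f^{-1}$, so $D\to U\langle f^{-1}\rangle$ is an epimorphism.
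\end{proof}

\subsection{The role of the hypotheses}
Let $K$ have mixed characteristic, and let $X$ be the unit disc with its standard model and lattice.

The algebra $D_1\otimes_KK[\epsilon]/(\epsilon^2)$ is of affinoid type, receives a homomorphism from $D$, and has infinite global dimension. So an arbitrary homomorphism cannot replace the epimorphism in Theorem \ref{main}.

The closure of $D$ in the algebra of bounded operators on $K\langle x\rangle$ contains the operators $\binom{x\partial}{n}$, which multiply $x^j$ by $\binom jn$. By Mahler's theorem it contains the algebra of continuous functions $\mathbb Z_p\to K$, and so infinitely many orthogonal idempotents. Thus a Banach completion of $D$ need not even be Noetherian.

Finally, the Gauss norm on the Noetherian domain $D_1$ is multiplicative. The completion of its skew field of fractions is a Banach skew field which receives an epimorphism from $D$, and its global dimension is $0$. So Noetherianity alone does not give the equality in Theorem \ref{main}.

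\appendix
\section{Specialisation to algebraic points}
We use three facts from the literature.
\begin{enumerate}[(a)]
\item For a complete extension $K'/K$, the functor $-\hot_KK'$ on Banach spaces preserves kernels and short exact sequences, and $V\otimes_KK'\to V\hot_KK'$ is injective \cite{Gruson}.
\item If $f$ is an element of a non-zero Banach $K$-algebra $V$, then there is a complete extension $K'=\h{K(a)}$ such that $f-a$ is not invertible in $V\hot_KK'$. This is the non-emptiness of the spectrum \cite[Theorem 7.1.2]{Berk}.
\item A finite system of conditions $|c(a)|\leq1$, $|g(a)|<1$, $q(a)\neq0$, with $c,g,q$ rational functions over $K$, has a solution algebraic over $K$ if it has one in some valued extension. This follows from the model completeness of algebraically closed, non-trivially valued fields \cite{Rob}.
\end{enumerate}
The following statement is in the spirit of the affinoid version of Quillen's lemma in \cite{AW}.

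\begin{prop}\label{specialise}
Let $U$ be of affinoid type, let $N\neq0$ be a finitely generated $U$-module, and let $f\in\End_U(N)$. Suppose that $f-a$ is injective on $N\hot_KK'$ for every complete extension $K'/K$ and every $a\in K'$. Then $q(f)$ fails to be surjective for some non-zero polynomial $q$ over $K$.
\end{prop}
\begin{proof}
It is enough to find $b$ algebraic over $K$ such that $f-b$ is not surjective on $N\otimes_KK(b)$. We can then take for $q$ the minimal polynomial of $b$.

Apply (b) to $\End_U(N)$, and write $U'=U\hot_KK'$ and $N'=N\hot_KK'$. By (a) and a finite presentation of $N$, we have $N'=U'\otimes_UN$ and $\End_{U'}(N')=\End_U(N)\hot_KK'$. Also $U'$ is flat over $U$. So $f-a$ is injective but not surjective on $N'$, and we may assume that $a$ is transcendental.

Let $F=K(a)$, with valuation ring $F^\circ$ and residue field $k'$. Write $U_F=U\otimes_KF$ and $N_F=N\otimes_KF$, and let $\cU'\subseteq U'$ be the completion of $\cU\otimes_RF^\circ$. The ring $U_F$ is dense in $U'$, and $U_F\cap\cU'=\cU\otimes_RF^\circ$. Put $G=N_F/(f-a)N_F$. The injectivity of $f-a$ on $N_F\subseteq N'$ and on $N'$ gives
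\begin{equation}\label{tor}
\Tor_1^{U_F}(U',G)=0,\qquad U'\otimes_{U_F}G\neq0.
\end{equation}

\emph{Step 1: an integral presentation.} Let $Y$ act on $N$ by $f$, and choose a presentation $N=U[Y]^{r_0}/\sum U[Y]y_j$ with finitely many $y_j$. Then $G=U_F^{r_0}/Z_0$, where $Z_0$ is generated by the $y_j(a)$.

Let $Z\subseteq U_F^r$ be any submodule. It is dense in $U'Z$, and $\cZ=U'Z\cap(\cU')^r$ is finitely generated over $\cU'$ by Proposition \ref{noeth}. By Nakayama's lemma, generators of $\cZ$ may be altered by elements of the open submodule $\varpi\cZ$. They can therefore be chosen in $Z$.

Apply this to $Z_0$, and add scalar multiples of the $y_j(a)$ to the generators. We obtain a map $\mathrm{d}_1:U_F^{r_1}\to U_F^{r_0}$ with image $Z_0$. By \eqref{tor}, its kernel $Z_1$ generates the kernel of $\mathrm{d}_1$ over $U'$. Apply the same remark to $Z_1$ to obtain $\mathrm{d}_2$. The matrices $\mathrm{d}_1$ and $\mathrm{d}_2$ have entries in $\cU\otimes_RF^\circ$, and
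\begin{equation}\label{complex}
(\cU')^{r_2}\xrightarrow{\mathrm{d}_2}(\cU')^{r_1}\xrightarrow{\mathrm{d}_1}(\cU')^{r_0}
\end{equation}
is exact, with cokernel a non-zero lattice. Its reduction over $k'$ is therefore exact with non-zero cokernel.

\emph{Step 2: spreading out.} The complex \eqref{complex} is defined over $\cU\otimes_R\cC$, for a finitely generated $R$-subalgebra $\cC\subseteq F^\circ$. Let $\bar C$ be the image of $\cC$ in $k'$. Over $\bar C$ we get a complex of finitely generated $\bar C[T]$-modules which are free over $\bar C$. Over the fraction field of $\bar C$ it is exact with non-zero cokernel.

We may invert any non-zero element of $\bar C$, by adjoining to $\cC$ the inverse of a lift. By generic freeness \cite[Theorem 24.1]{Mat}, we may thus assume that the complex over $\bar C$ is exact, with cokernel non-zero and free over $\bar C$. It then stays exact, with non-zero cokernel, under any base change from $\bar C$ to a field.

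\emph{Step 3: specialisation.} Write $y_j(a)=\mathrm{d}_1(w_j)$ with $w_j\in U_F^{r_1}$. The kernel of $\cC\to\bar C$ is generated by $\fm$ and finitely many further elements. By (c), there is $b$ algebraic over $K$ such that the substitution $a\mapsto b$ is defined on $\cC$ and on the $w_j$, sends $\cC$ into the valuation ring $R_b$ of $K(b)$, and sends $\ker(\cC\to\bar C)$ into the maximal ideal of $R_b$.

The matrices $\mathrm{d}_1(b)$ and $\mathrm{d}_2(b)$ define a complex over $\cU\hot_RR_b$. By Step 2, over the residue field it is exact with non-zero cokernel. By Lemma \ref{constant}, it is then exact modulo some non-zero element $\varpi'$ of the maximal ideal of $R_b$.

The cokernel of $\mathrm{d}_1(b)$ has no $\varpi'$-torsion. Indeed, if $\varpi'y=\mathrm{d}_1(b)x$, then $x=\mathrm{d}_2(b)w+\varpi'x'$ for some $w$ and $x'$, and so $y=\mathrm{d}_1(b)x'$. Being non-zero, this cokernel stays non-zero over $K(b)$. There it is a quotient of $(N\otimes_KK(b))/(f-b)$, because each $y_j(b)$ lies in the image of $\mathrm{d}_1(b)$. So $f-b$ is not surjective.
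\end{proof}

\begin{thebibliography}{99}
\bibitem{DcapThree} K. Ardakov, A. Bode, S. Wadsley, \emph{$\w{\cD}$-modules on rigid analytic spaces III: weak holonomicity and operations}, Compos. Math. 157 (2021).
\bibitem{AW} K. Ardakov, S. Wadsley, \emph{On irreducible representations of compact $p$-adic analytic groups}, Ann. of Math. 178 (2013).
\bibitem{DcapOne} K. Ardakov, S. Wadsley, \emph{$\w{\cD}$-modules on rigid analytic spaces I}, J. Reine Angew. Math. 747 (2019).
\bibitem{AILN} L. Avramov, S. Iyengar, J. Lipman, S. Nayak, \emph{Reduction of derived Hochschild functors over commutative algebras and schemes}, Adv. Math. 223 (2010).
\bibitem{Berk} V. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Amer. Math. Soc., 1990.
\bibitem{Bodegl} A. Bode, \emph{Auslander regularity of $p$-adic Banach algebras via almost mathematics}, arXiv:2502.01119.
\bibitem{Bode} A. Bode, \emph{Auslander regularity of completed rings of $p$-adic differential operators}, arXiv:2505.08001.
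\bibitem{Gruson} L. Gruson, \emph{Th\'eorie de Fredholm $p$-adique}, Bull. Soc. Math. France 94 (1966).
\bibitem{RD} R. Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.
\bibitem{Jac} N. Jacobson, \emph{A note on Lie algebras of characteristic $p$}, Amer. J. Math. 74 (1952).
\bibitem{KL} G. Krause, T. Lenagan, \emph{Growth of algebras and Gelfand--Kirillov dimension}, revised edition, Amer. Math. Soc., 2000.
\bibitem{LT} N. Lauritzen, J. F. Thomsen, \emph{Two properties of endomorphisms of Weyl algebras}, arXiv:1508.02499.
\bibitem{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge Univ. Press, 1986.
\bibitem{MR} J. McConnell, J. Robson, \emph{Noncommutative Noetherian rings}, Amer. Math. Soc., 2001.
\bibitem{Pena} F. Pe\~na V\'azquez, \emph{Hochschild (co)homology of $\cD$-modules on rigid analytic spaces II}, arXiv:2504.17167.
\bibitem{RG} M. Raynaud, L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971).
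\bibitem{Ritt} J. F. Ritt, \emph{Differential algebra}, Amer. Math. Soc., 1950.
\bibitem{Rob} A. Robinson, \emph{Complete theories}, North-Holland, 1956.
\bibitem{ST} P. Schneider, J. Teitelbaum, \emph{Algebras of $p$-adic distributions and admissible representations}, Invent. Math. 153 (2003).
\bibitem{Shaul} L. Shaul, \emph{Reduction of Hochschild cohomology over algebras finite over their center}, arXiv:1404.6105.
\bibitem{VdB1} M. Van den Bergh, \emph{Existence theorems for dualizing complexes over non-commutative graded and filtered rings}, J. Algebra 195 (1997).
\bibitem{VdB2} M. Van den Bergh, \emph{A relation between Hochschild homology and cohomology for Gorenstein rings}, Proc. Amer. Math. Soc. 126 (1998); erratum, 130 (2002).
\bibitem{YZ} A. Yekutieli, J. J. Zhang, \emph{Rings with Auslander dualizing complexes}, J. Algebra 213 (1999).
\end{thebibliography}

\end{document}
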